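\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\BRp}{Bollob\'as--Riordan polynomial}
\renewcommand{\emptyset}{\varnothing}

\title{\textsf{Factorized quasi-tree expansions\\ for the \BRp}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known quasi-tree expansions of the full \BRp{} carry a Tutte polynomial in each term. We give an expansion in which each quasi-tree contributes a single product of binomials. It holds in all four variables, with edge weights, for orientable and non-orientable ribbon graphs. At $w=1$ it holds for every delta-matroid, which answers a question of A.~Morse. We also determine the limits of such formulas. The variable $w$ cannot be kept for arbitrary delta-matroids. The Krushkal polynomial of a ribbon graph with $N$ quasi-trees is a sum of at most $\lfloor N^2/4\rfloor+1$ products of binomials, and this is optimal for every $N$.
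\end{abstract}

\section{Introduction}

A ribbon graph is a graph thickened into a surface with boundary. Its quasi-trees are the spanning subribbon graphs whose boundary is connected. In the plane, they are just the spanning trees.

W.~Tutte wrote his polynomial as a sum with one monomial for each spanning tree \cite{Tut}. B.~Bollob\'as and O.~Riordan extended this polynomial to an invariant $R(G;x,y,z,w)$ of ribbon graphs \cite{BR}. A.~Champanerkar, I.~Kofman and N.~Stoltzfus expanded $R$ over the quasi-trees of an orientable ribbon graph \cite{CKS}. The non-orientable case is due to F.~Vignes-Tourneret \cite{VT}, for the signed and multivariate polynomials at $w=1$, and to E.~Dewey \cite{Dew}, for the unsigned polynomial and any $w$. Similar expansions were then found by C.~Butler for the Krushkal polynomial \cite{But}, by S.~Huggett and I.~Moffatt for graphs in pseudo-surfaces \cite{HM}, and by M.~Thompson for the surface Tutte polynomial \cite{Tho}.

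In the resulting formulas for $R$, the term of a quasi-tree $Q$ still contains the Tutte polynomial of an auxiliary graph $G_Q$; see the discussion in \cite[Section 3.6]{Mof25}. This graph may be any connected graph. Expansions with one product per quasi-tree are known for the two-variable specialization $(x-1)yz^2=1$, $w=1$. They appear in \cite{VT} for ribbon graphs and in the work of A.~Morse for delta-matroids \cite{Mor}. C.~Merino, I.~Moffatt and S.~Noble extended them to multimatroids \cite{MMN}, and very recently A.~D.~P\'ah\'an and L.~T\'othm\'er\'esz gave a version which uses a basepoint instead of an order on the edges \cite{PT}. In \cite[Section 6]{Mor}, A.~Morse left open the problem of expanding the full \BRp{} of a delta-matroid.

The purpose of this article is to obtain one product per quasi-tree without any specialization. For suitable sets $\cB(Q)$, $\cI(Q)$ and $\cE(Q)$ of active edges, we prove that
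\begin{equation}\label{eq:intro}
R(G;x,y,z,w)=\sum_{Q}(yz)^{\gamma(Q)}\,w^{t(Q)}\,x^{|\cB(Q)|}\Big(1+\frac1{yz^2}\Big)^{|\cI(Q)|}(1+y)^{|\cE(Q)|},
\end{equation}
where $\gamma(Q)$ is the Euler genus of $Q$, and $t(Q)$ is $0$ if $Q$ is orientable and $1$ if not. The notion of activity is that of \cite{VT}. What changes is the order on the edges, which we adapt to each quasi-tree.

Section~\ref{sec:prelim} collects what we need about ribbon graphs and delta-matroids. In Section~\ref{sec:act}, we define activities for orders which depend on the quasi-tree. Section~\ref{sec:packets} shows that they still split the spanning subribbon graphs into packets, and constructs the adapted orders. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}. It is the weighted form of \eqref{eq:intro}, valid for ribbon graphs, for even or binary delta-matroids, and at $w=1$ for all delta-matroids. We prove there that this last restriction is necessary. In Section~\ref{sec:kru}, we turn to the Krushkal polynomial. We remove one of the two Tutte polynomials in C.~Butler's expansion, show that they cannot both be removed, and find the exact number of products needed in the worst case. Two examples are worked out in an appendix.

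\begin{note}
Two earlier results guide our construction. One is the spanning tree expansion of \cite{BR}, which reduces $R$ to sums over subgraphs of one-vertex ribbon graphs. The other is the observation in \cite{CKS} that the quasi-tree expansion factorizes for orientable one-vertex ribbon graphs. Orders which depend on a spanning tree go back to O.~Bernardi \cite{Ber}, and the coherent systems below are a form of the decision trees of J.~Courtiel \cite{Cou}.
\end{note}

\section{Ribbon graphs and delta-matroids}\label{sec:prelim}

\subsection{Ribbon graphs}

A ribbon graph $G$ is a surface with boundary, orientable or not, made of vertex-discs and of edge-bands attached to them along disjoint segments. The polynomials we consider are multiplicative over components, so $G$ will always be connected. We identify a subset $A$ of its edge-set $E$ with the spanning subribbon graph it defines.

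\begin{defn}[Notations]
Let $G$ have $v$ vertices and let $A\subseteq E$. We write
\begin{itemize}
\item $k(A)$ and $f(A)$ for the numbers of components and of boundary components of $A$,
\item $r(A)=v-k(A)$ and $n(A)=|A|-r(A)$ for its rank and nullity,
\item $\gamma(A)=k(A)-f(A)+n(A)$ for its Euler genus,
\item $t(A)=0$ if $A$ is orientable and $t(A)=1$ otherwise.
\end{itemize}
The set $A$ is a \textbf{quasi-tree} if $f(A)=1$.
\end{defn}

We use the following properties of the partial dual $G^A$ of S.~Chmutov \cite{Chm}. It is a connected ribbon graph with edge-set $E$ and with $f(A)$ vertices. It is orientable if and only if $G$ is. Its quasi-trees are the symmetric differences $Q\sd A$, where $Q$ is a quasi-tree of $G$. Finally, $G^E$ is the usual dual $G^\star$.

\subsection{Delta-matroids}

\begin{defn}[Delta-matroid \cite{Bou87}]
A delta-matroid $D=(E,\cQ)$ consists of a finite set $E$ and a nonempty family $\cQ$ of subsets of $E$ satisfying the \textbf{exchange axiom}: for all $Q,Q'\in\cQ$ and $e\in Q\sd Q'$, there is $e'\in Q\sd Q'$, possibly equal to $e$, such that $Q\sd\{e,e'\}\in\cQ$.
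\end{defn}

The members of $\cQ$ are usually called feasible sets. To keep a single vocabulary, we call them \textbf{quasi-trees}, and we call those of minimum size \textbf{trees}. We recall some standard facts; see \cite{Bou89,CMNR}. The trees are the bases of a matroid $M$, and the quasi-trees of maximum size are the bases of a matroid $M^+$. Every quasi-tree contains a tree and is contained in a basis of $M^+$. A matroid, given by its bases, is itself a delta-matroid. For $A\subseteq E$, the sets $Q\sd A$ with $Q\in\cQ$ form a delta-matroid. For $A=E$ it is the dual $D^\star$.

Let $r$ and $n$ be the rank and nullity functions of $M$, and set
\[
\kappa(A)=\min_{Q\in\cQ}|Q\setminus A|,\qquad
\kappa^\star(A)=\min_{Q\in\cQ}|A\setminus Q|,\qquad
d(A)=\min_{Q\in\cQ}|Q\sd A|.
\]
Thus $\kappa(A)=r(E)-r(A)$, and $\kappa^\star(A)$ is the nullity of $A$ in $M^+$.

The restriction $D|A$ is the delta-matroid on $A$ whose quasi-trees are the sets $Q\cap A$ with $Q\in\cQ$ and $|Q\setminus A|=\kappa(A)$. One has $(D|B)|A=D|A$ for $A\subseteq B$. A delta-matroid is \textbf{even} if all its quasi-trees have the same parity. Let $\gamma(A)$ be the difference between the largest and the smallest size of a quasi-tree of $D|A$. Let $t(A)$ be $0$ if $D|A$ is even and $1$ otherwise.

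\begin{lemma}\label{lem:basic}
Let $D$ be a delta-matroid and $A\subseteq E$.
\begin{enumerate}
\item If $A\subseteq B\subseteq E$, there is $Q\in\cQ$ with $|Q\sd A|=d(A)$ and $|Q\setminus B|=\kappa(B)$.
\item $\gamma(A)=\kappa(A)-d(A)+n(A)$.
\item If $e\notin A$ and $d(A\cup\{e\})>d(A)$, then $\kappa(A\cup\{e\})=\kappa(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $Q,Q'\in\cQ$ with $|Q\sd A|=d(A)$ and $|Q'\setminus B|=\kappa(B)$, and with $|Q\sd Q'|$ as small as possible. If $|Q\setminus B|>\kappa(B)$, there is $e\in Q\setminus(B\cup Q')$. The exchange axiom gives a quasi-tree $Q\sd\{e,e'\}$ closer to $Q'$. As $e\in Q\setminus A$, it is no farther from $A$ than $Q$ is, a contradiction.

2. A quasi-tree $Q$ with $|Q\setminus A|=\kappa(A)$ contains a tree with the same property. So the smallest size of a quasi-tree of $D|A$ is $r(E)-\kappa(A)=r(A)$. For such a $Q$ we also have $|Q\cap A|=|A|+\kappa(A)-|Q\sd A|$. By the first item, the largest size is $|A|+\kappa(A)-d(A)$.

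3. Take $Q$ as in the first item, with $B=A\cup\{e\}$. Since $d(B)>d(A)$, we have $e\notin Q$. Hence $\kappa(A)\le|Q\setminus A|=|Q\setminus B|=\kappa(B)\le\kappa(A)$.
\end{proof}

The quasi-trees of a ribbon graph $G$ form a delta-matroid $D(G)$, whose trees are the spanning trees of $G$. Moreover $D(G)|A$ is even if and only if $A$ is orientable \cite{Bou89,CMNR}. We have $\kappa(A)=k(A)-1$. We also have $d(A)=f(A)-1$, because $d(A)$ is the size of a spanning tree of $G^A$. So the two meanings we gave to each of $r$, $n$, $\gamma$ and $t$ agree.

A delta-matroid is \textbf{binary} if for some $Q\in\cQ$ there is a symmetric $E\times E$ matrix over $\mathbb F_2$ whose principal submatrix on $S$ is invertible exactly when $Q\sd S\in\cQ$. Such a matrix then exists for every $Q\in\cQ$ \cite{Bou88}.

\begin{defn}[Twisted elements]
Let $T$ be a tree. An element $e\notin T$ is \textbf{twisted} with respect to $T$ if $T\cup\{e\}\in\cQ$.
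\end{defn}

\begin{lemma}\label{lem:twisted}
Suppose that $D$ comes from a ribbon graph, or is even, or is binary. Let $A$ contain a tree $T$. Then $t(A)=1$ if and only if $A$ contains an element twisted with respect to $T$.
\end{lemma}

\begin{proof}
The quasi-trees of $D|A$ are those of $D$ contained in $A$. So a twisted element in $A$ forces $t(A)=1$. Suppose that $A$ contains none. If $D$ is even, so is $D|A$. In a ribbon graph, $T$ is a disc and each edge of $A\setminus T$ forms an annulus with it, so $A$ is orientable. In the binary case, the matrix associated with $T$ has zero diagonal on $A$. Its invertible principal submatrices within $A$ are then alternating, hence of even order.
\end{proof}

\section{Activities with respect to a quasi-tree}\label{sec:act}

Let $D=(E,\cQ)$ be a delta-matroid. The \emph{list} of a total order on $E$ is the enumeration of $E$ from the highest element to the lowest.

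\begin{defn}[Coherent systems]
A family $(\prec_Q)_{Q\in\cQ}$ of total orders on $E$ is a \textbf{coherent system} for $D$ if, for any two distinct quasi-trees $Q$ and $Q'$, the lists of $\prec_Q$ and $\prec_{Q'}$ coincide up to and including the first element of $Q\sd Q'$. We say that this element \textbf{separates} $Q$ and $Q'$.
\end{defn}

A single order, used for all quasi-trees, is a coherent system. A second example, for the matroid $M$ of a ribbon graph, is O.~Bernardi's \cite{Ber}. Fix a \emph{basepoint}, that is a point on the boundary of a vertex, away from the edges, together with a direction. For a spanning tree $T$, follow the boundary of $T$ from the basepoint and list the edges of $G$ as they are first met. The walks around $T$ and $T'$ are identical until they reach an edge of $T\sd T'$, so these orders are coherent.

\begin{defn}[Activities]
An element $e\in E$ is \textbf{active} for $Q\in\cQ$ if $Q\sd\{e,e'\}\notin\cQ$ for all $e'\preceq_Q e$, including $e'=e$. We let $\cL(Q)$ be the set of active elements.
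\end{defn}

For a matroid, this is Tutte's activity. For a ribbon graph, $G^Q$ has one vertex, and $e$ is active if and only if it is an orientable loop of $G^Q$ which crosses no lower loop. In the terms of \cite{VT}, $e$ is live and orientable for the order $\prec_Q$.

\begin{lemma}\label{lem:sep}
Fix a coherent system for $D$.
\begin{enumerate}
\item An element is inactive for $Q$ if and only if it separates $Q$ from some other quasi-tree.
\item If $e$ separates $Q$ and $Q'$, then an element higher than $e$ is active for $Q$ if and only if it is active for $Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q\sd\{e,e'\}\in\cQ$ with $e'\preceq_Q e$, then $e$ separates $Q$ from this quasi-tree. Conversely, if $e$ is the highest element of $Q\sd Q'$, the exchange axiom provides $e'\preceq_Q e$ with $Q\sd\{e,e'\}\in\cQ$.

So an element $g$ is inactive for $Q$ exactly when some quasi-tree agrees with $Q$ above $g$ and differs from it at $g$. If $g$ is higher than the element separating $Q$ and $Q'$, this condition is the same for $Q$ and for $Q'$.
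\end{proof}

\section{Packets of spanning subribbon graphs}\label{sec:packets}

\subsection{The packets of a coherent system}

The \textbf{packet} of a quasi-tree $Q$ is $[Q]=\{Q\sd S: S\subseteq\cL(Q)\}$. For a single order, the next result is known; see \cite{Cra} for matroids, \cite{CKS,VT} for ribbon graphs and \cite{Mor,MMN} for delta-matroids.

\begin{prop}\label{prop:packets}
For any coherent system, the packets partition the set of subsets of $E$. Moreover $d(Q\sd S)=|S|$ for all $S\subseteq\cL(Q)$.
\end{prop}

\begin{proof}
The element which separates $Q$ and $Q'$ is inactive for both, so $[Q]$ and $[Q']$ are disjoint.

Suppose that $A$ lies in no packet. For each $Q$, let $e_Q$ be the highest inactive element of $Q\sd A$. Choose $Q$ so that the position of $e_Q$ in the list of $\prec_Q$ is as late as possible. By Lemma~\ref{lem:sep}, $e_Q$ separates $Q$ from some $Q'$. Above $e_Q$, the quasi-trees $Q$ and $Q'$ agree and have the same active elements. At $e_Q$, the quasi-tree $Q'$ agrees with $A$. So $e_{Q'}$ has a later position than $e_Q$, a contradiction.

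Now let $A=Q\sd S$ with $S\subseteq\cL(Q)$. Among the quasi-trees nearest to $A$, let $Q'$ be one nearest to $Q$. Suppose there is $e\in(Q\sd Q')\setminus S$. Then $e\in Q'\sd A$, and the exchange axiom gives a quasi-tree $Q'\sd\{e,e'\}$ which is closer to $Q$ and no farther from $A$. This is impossible, so $Q\sd Q'\subseteq S$. Since no active element separates $Q$ from another quasi-tree, $Q'=Q$.
\end{proof}

\subsection{Adapted orders}

From now on we fix a coherent system $(<_T)$ for the \emph{matroid} $M$, indexed by the trees. For example, it may come from any total order on $E$ or, in a ribbon graph, from any basepoint. Let $I(T)\subseteq T$ and $C(T)\subseteq E\setminus T$ be the sets of internal and external elements which are active for $T$ in $M$. By Proposition~\ref{prop:packets} applied to $M$, the intervals
\[
[T]_M=\{A: T\setminus I(T)\subseteq A\subseteq T\cup C(T)\}
\]
partition the set of subsets of $E$.

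\begin{lemma}\label{lem:bridges}
Every quasi-tree contained in $T\cup C(T)$ contains $I(T)$. Hence, for each $Q\in\cQ$, there is a unique tree $T_Q$ such that $T_Q\subseteq Q\subseteq T_Q\cup C(T_Q)$.
\end{lemma}

\begin{proof}
It is enough to consider a tree $T'\subseteq T\cup C(T)$. If $e\in I(T)\setminus T'$, there is $e'\in T'\setminus T\subseteq C(T)$ such that $T\sd\{e,e'\}$ is a tree. The higher of $e$ and $e'$ is then inactive for $T$, which is absurd. It follows that a quasi-tree $Q$ belongs to $[T]_M$ if and only if $T\subseteq Q\subseteq T\cup C(T)$.
\end{proof}

\begin{defn}[Adapted orders]
Let $Q\in\cQ$ and $T=T_Q$. Let $W(T)$ be the set of elements of $C(T)$ which are twisted with respect to $T$. The list of the \textbf{adapted order} $\prec_Q$ consists of the three blocks
\[
E\setminus C(T),\qquad W(T),\qquad C(T)\setminus W(T),
\]
from the highest to the lowest. Each block is ordered by $<_T$.
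\end{defn}

In the sequel, $\cL(Q)$ and $[Q]$ refer to $D$ and to the adapted orders.

\begin{lemma}\label{lem:adapted}
The adapted orders form a coherent system for $D$. Moreover, for $Q\in\cQ$ and $T=T_Q$:
\begin{enumerate}
\item $\cL(Q)\setminus C(T)=I(T)$; in particular $[Q]\subseteq[T]_M$.
\item A set $A\in[Q]$ meets $W(T)$ if and only if $Q$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q'\neq Q$ and $T'=T_{Q'}$. If $T'=T$, the two adapted orders are equal. Suppose that $T'\neq T$. Let $e$ separate $T$ and $T'$ in $M$, and let $U$ be the set of elements higher than $e$ for $<_T$. By Lemma~\ref{lem:sep}, $C(T)\cap U=C(T')\cap U$, and $e$ belongs to neither $C(T)$ nor $C(T')$. So both adapted lists begin with $U\setminus C(T)$, in the same order, followed by $e$. On these elements, $Q$ agrees with $T$ and $Q'$ agrees with $T'$. This proves coherence, together with the following fact:
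\begin{equation}\label{eq:samesep}
\text{if $T'\ne T$, the element separating $Q$ and $Q'$ is the one separating $T$ and $T'$ in $M$.}
\end{equation}

1. Let $e\notin C(T)$. If $e\notin I(T)$, then $e$ separates $T$ from some tree $T'$ in $M$. By \eqref{eq:samesep} it separates $Q$ from $T'$, so $e\notin\cL(Q)$. Conversely, let $e$ separate $Q$ from some $Q'$. Then $Q\sd Q'\not\subseteq C(T)$, so $T_{Q'}\neq T$. By \eqref{eq:samesep}, $e\notin I(T)$.

2. Suppose that $Q$ meets $W(T)$. The highest element of $Q\sd T=Q\cap C(T)$ then lies in $W(T)$. It separates $Q$ and $T$, so it is inactive and belongs to $A$. Suppose now that $Q$ misses $W(T)$. Each $e\in W(T)$ then separates $Q$ from the quasi-tree $T\cup\{e\}$. So $e$ is inactive and $e\notin A$.
\end{proof}

We may therefore split $\cL(Q)$ into three disjoint sets:
\[
\cB(Q)=I(T_Q),\qquad \cI(Q)=\cL(Q)\cap(Q\setminus T_Q),\qquad \cE(Q)=\cL(Q)\setminus Q.
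\]
The last two are contained in $C(T_Q)$.

\section{Factorized quasi-tree expansions}\label{sec:main}

\subsection{The \BRp}

Let $\beta=(\beta_e)_{e\in E}$ be indeterminates and write $\beta^A=\prod_{e\in A}\beta_e$. We set
\begin{equation}\label{eq:Rdef}
R(D;x,y,z,w;\beta)=\sum_{A\subseteq E}\beta^A\,(x-1)^{\kappa(A)}\,y^{n(A)}\,z^{\gamma(A)}\,w^{t(A)},
\end{equation}
where $w^2=w$. We omit $\beta$ when all $\beta_e$ equal $1$. For $D=D(G)$, we then have the \BRp{} of $G$ \cite{BR}. The extension to delta-matroids follows \cite{CMNR}.

\begin{thm}[Factorized quasi-tree expansion]\label{thm:main}
Let $D$ be the delta-matroid of a connected ribbon graph, or an even delta-matroid, or a binary delta-matroid. For any coherent system of orders on its trees,
\begin{multline}\label{eq:main}
R(D;x,y,z,w;\beta)=\sum_{Q\in\cQ}\beta^Q\,(yz)^{\gamma(Q)}\,w^{t(Q)}\\
\times\prod_{e\in\cB(Q)}\Big(1+\frac{x-1}{\beta_e}\Big)
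\prod_{e\in\cI(Q)}\Big(1+\frac1{yz^2\beta_e}\Big)
\prod_{e\in\cE(Q)}(1+y\beta_e).
\end{multline}
At $w=1$, this identity holds for every delta-matroid.
\end{thm}

Taking $\beta_e=1$ gives \eqref{eq:intro}. For a plane graph, this is Tutte's expansion.

Now let each edge of $G$ carry a sign, and let $e_\pm(A)$ count the positive and negative edges of $A$. The signed \BRp{} \cite{CP} is
\[
R_s(G;x+1,y,z)=\sum_{A\subseteq E}x^{k(A)-1+s(A)}y^{n(A)-s(A)}z^{\gamma(A)},\qquad s(A)=e_-(A)-\tfrac12e_-(E).
\]
In \eqref{eq:main}, replace $x$ by $x+1$, and take $\beta_e=1$ on positive edges and $\beta_e=x/y$ on negative ones. We obtain a factorized form of the main theorem of \cite{VT}.

\begin{cor}
For any connected signed ribbon graph $G$,
\begin{multline*}
R_s(G;x+1,y,z)=\sum_{Q\in\cQ}(x/y)^{s(Q)}(yz)^{\gamma(Q)}(1+x)^{e_+(\cB(Q))+e_-(\cE(Q))}(1+y)^{e_-(\cB(Q))+e_+(\cE(Q))}\\
\times\Big(1+\frac1{yz^2}\Big)^{e_+(\cI(Q))}\Big(1+\frac1{xz^2}\Big)^{e_-(\cI(Q))}.
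\end{multline*}
\end{cor}

Let us compare this with the expansions of \cite{CKS,VT}. They use a single order, and their graph $G_Q$ is obtained from the underlying graph of $Q$ by contracting its inactive edges. Every connected graph $H$ occurs as some $G_Q$. Indeed, thicken $H$ into an orientable ribbon graph and choose a spanning tree. For each edge $e$ outside this tree, add an orientable loop $\ell_e$ whose ends lie immediately on either side of one end of $e$. The set $Q$ of all edges is a quasi-tree, and $f(Q\setminus E(H))=|E(H)|+1$. So if the edges of $H$ are the lowest, they are all active. Each $\ell_e$ is inactive, since $Q\setminus\{e,\ell_e\}$ is a quasi-tree. Thus $G_Q=H$, and computing a single term of these expansions is \#P-hard \cite{JVW}. In contrast, given an order or a basepoint, the three sets $\cB(Q)$, $\cI(Q)$ and $\cE(Q)$ are found in polynomial time.

The theorem will follow once we know the exponents of \eqref{eq:Rdef} on a packet.

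\begin{lemma}\label{lem:exponents}
Let $D$ be any delta-matroid and $Q\in\cQ$. Let $A=Q\sd(S_0\cup S_1\cup S_2)$, with $S_0\subseteq\cB(Q)$, $S_1\subseteq\cI(Q)$ and $S_2\subseteq\cE(Q)$. Then
\[
\kappa(A)=|S_0|,\qquad n(A)=\gamma(Q)-|S_1|+|S_2|,\qquad \gamma(A)=\gamma(Q)-2|S_1|.
\]
If $D$ comes from a ribbon graph, or is even, or is binary, then also $t(A)=t(Q)$.
\end{lemma}

\begin{proof}
Let $T=T_Q$. We have $T\setminus S_0\subseteq A\subseteq(T\cup C(T))\setminus S_0$. By Lemma~\ref{lem:bridges}, the elements of $S_0$ are coloops of the restriction of $M$ to $T\cup C(T)$. Hence $r(A)=r(E)-|S_0|$, which is the first equality. It follows that $n(A)=n(Q)-|S_1|+|S_2|$. Since $\kappa(Q)=d(Q)=0$, Lemma~\ref{lem:basic} gives $n(Q)=\gamma(Q)$. By Proposition~\ref{prop:packets}, $d(A)=|S_0|+|S_1|+|S_2|$. Therefore
\[
\gamma(A)=\kappa(A)-d(A)+n(A)=\gamma(Q)-2|S_1|.
\]

Let $A'=A\cup S_0$, so that $T\subseteq A'\subseteq T\cup C(T)$. By Lemma~\ref{lem:bridges}, every quasi-tree of $D|A'$ contains $S_0$. The quasi-trees of $D|A=(D|A')|A$ are obtained from them by removing $S_0$, so $t(A)=t(A')$. By Lemma~\ref{lem:twisted}, $t(A')=1$ if and only if $A'$ meets $W(T)$, and $t(Q)=1$ if and only if $Q$ meets $W(T)$. These two conditions are equivalent by Lemma~\ref{lem:adapted}.
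\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:adapted} and Proposition~\ref{prop:packets}, we may sum \eqref{eq:Rdef} packet by packet. By Lemma~\ref{lem:exponents}, the term of $A=Q\sd(S_0\cup S_1\cup S_2)$ is
\[
\beta^Q(yz)^{\gamma(Q)}w^{t(Q)}\prod_{e\in S_0}\frac{x-1}{\beta_e}\prod_{e\in S_1}\frac1{yz^2\beta_e}\prod_{e\in S_2}y\beta_e .
\]
Summing independently over $S_0$, $S_1$ and $S_2$ gives \eqref{eq:main}. At $w=1$, the equality $t(A)=t(Q)$ is not needed.
\end{proof}

\begin{rem}
For an orientable ribbon graph, our packets are as few as possible. Indeed $f$ changes by exactly one whenever an edge is added. An interval on which $f$ is an affine function of the edge indicators therefore contains at most one quasi-tree.
\end{rem}

\subsection{The variable $w$ for arbitrary delta-matroids}

We now show that no formula of this kind can keep $w$ for all delta-matroids, whatever the notion of activity.

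\begin{defn}[Products]
A \textbf{product} is an expression $\mu_0\prod_{i=1}^j(\mu_i+\mu_i')$, where $j\ge0$, the $\mu_i$ and $\mu_i'$ are monomials with coefficient $1$, and $\mu_i\neq\mu_i'$. Negative exponents are allowed, except for $w$.
\end{defn}

Each term of \eqref{eq:intro} is a product in the variables $x-1$, $y$, $z$ and $w$. Setting $w=0$ turns a product into a product or into $0$.

\begin{lemma}\label{lem:leading}
Let $F$ be a sum of $p$ products which do not involve $w$. For any total order on monomials compatible with multiplication, the leading coefficient of $F$ is at most $p$.
\end{lemma}

\begin{proof}
A product has nonnegative coefficients, and its leading coefficient is $1$. The leading monomial of $F$ can occur in one of the products only as its leading monomial.
\end{proof}

\begin{prop}\label{prop:w}
For each $m\ge3$, there is a delta-matroid $D$ with $\binom{2m+3}3+3m+3$ quasi-trees such that $R(D;x,y,z,w)$ is not a sum of fewer than $2^m$ products in $x-1$, $y$, $z$ and $w$.
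\end{prop}

\begin{proof}
Let $E$ be the disjoint union of $K$ and $V$, with $|K|=3$ and $|V|=2m$. Let $\Gamma$ be a partition of $V$ into pairs. Let $\cS$ consist of the pairs of $\Gamma$ and of all subsets of $E$ of size $1$ or $3$.

We check the exchange axiom for $S,S'\in\cS$ and $e\in S\sd S'$. If $|S|=2$ or $S\sd S'=\{e\}$, take $e'=e$. If $|S|=3$ and $e\notin S$, take $e'\in S\setminus S'$, which exists because $|S'|\le3$. In the remaining cases, any $e'\neq e$ in $S\sd S'$ gives a set of size $1$ or $3$.

Let $D$ have quasi-trees $K\sd S$, with $S\in\cS$. The empty set is one of them. So $\kappa(A)=0$, $n(A)=|A|$, and $\gamma(A)$ is the largest size of a quasi-tree contained in $A$. The quasi-trees of odd size are the unions of $K$ with a pair of $\Gamma$. The largest quasi-trees are the unions of $K$ with three elements of $V$.

Thus, in $R(D;x,y,z,0)$, the highest power of $z$ is $z^6$. It comes from the sets $K\cup S$ where $S\subseteq V$ has at least three elements and contains no pair of $\Gamma$. The largest such $S$ have $m$ elements, and there are $2^m$ of them. For the lexicographic order, the leading term is therefore $2^mz^6y^{m+3}$. We conclude with Lemma~\ref{lem:leading}.
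\end{proof}

\section{Duality and the Krushkal polynomial}\label{sec:kru}

\subsection{An expansion with one Tutte polynomial}

Let $\gamma^\star(A)$ be the value of $\gamma$ at $E\setminus A$ in the dual $D^\star$. If $r^+$ is the rank of $M^+$, Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:genera}
\gamma(A)=|A|-r(E)+2\kappa(A)-d(A),\qquad \gamma^\star(A)=r^+-|A|+2\kappa^\star(A)-d(A).
\end{equation}
Up to a renaming of the variables, the Krushkal polynomial \cite{Kru,But,CMNR} is
\begin{equation}\label{eq:Pdef}
P(D;X,Y,a,b)=\sum_{A\subseteq E}X^{\kappa(A)}\,Y^{\kappa^\star(A)}\,a^{\gamma(A)}\,b^{\gamma^\star(A)}.
\end{equation}
It determines $R$ at $w=1$, and it satisfies $P(D^\star;X,Y,a,b)=P(D;Y,X,b,a)$. For ribbon graphs, C.~Butler expanded it with two Tutte polynomials in each term \cite[Theorem 4.4]{But}. With adapted orders, only one remains. Let $M_Q$ be the restriction to $\cE(Q)$ of the contracted matroid $M^+/Q$. Let $r_Q$ be its rank function and $\mathsf T(M_Q)$ its Tutte polynomial.

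\begin{prop}\label{prop:kru}
For every delta-matroid $D$,
\[
P(D;X,Y,a,b)=\sum_{Q\in\cQ}a^{\gamma(Q)}\,b^{\gamma^\star(Q\cup\cE(Q))}(1+X)^{|\cB(Q)|}(1+a^{-2})^{|\cI(Q)|}\;\mathsf T(M_Q;1+b^2,1+Y).
\]
\end{prop}

\begin{proof}
Let $A$ be as in Lemma~\ref{lem:exponents}. We pass from $Q\cup S_2$ to $A$ by removing elements one at a time, and each removal increases $d$. By the third item of Lemma~\ref{lem:basic}, applied to $D^\star$, we get $\kappa^\star(A)=\kappa^\star(Q\cup S_2)$. As $Q$ is independent in $M^+$, this number is $|S_2|-r_Q(S_2)$. Then \eqref{eq:genera} gives
\begin{equation}\label{eq:gstar}
\gamma^\star(A)=\gamma^\star(Q)-2r_Q(S_2)=\gamma^\star(Q\cup\cE(Q))+2\big(r_Q(\cE(Q))-r_Q(S_2)\big).
\end{equation}
The sum over $S_2$ is thus the subset expansion of $\mathsf T(M_Q;1+b^2,1+Y)$. The sums over $S_0$ and $S_1$ are given by Lemma~\ref{lem:exponents}.
\end{proof}

\subsection{The optimal number of products}

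On the sphere and on the projective plane we have $\gamma^\star(Q)\le1$. Then \eqref{eq:gstar} forces $M_Q$ to have rank $0$, and each quasi-tree contributes one product. This already fails on the torus.

\begin{thm}\label{thm:kru}
The Krushkal polynomial of a delta-matroid with $N$ quasi-trees is a sum of at most $\lfloor N^2/4\rfloor+1$ products in $X$, $Y$, $a$ and $b$. For every $N\ge2$, there is an orientable ribbon graph of genus one with $N$ quasi-trees for which fewer products do not suffice.
\end{thm}

Our lower bounds come from partial duals of plane graphs.

\begin{lemma}\label{lem:plane}
Let $H$ be a plane graph whose edge-set is the disjoint union of two connected spanning subgraphs $E_1$ and $E_2$. Let $n_H$ be the nullity function of $H$, and let $G=H^{E_1}$. If $A=E_1\sd(J_1\cup J_2)$ with $J_i\subseteq E_i$, then in $G$ we have $\kappa(A)=n_H(J_1)$ and $\kappa^\star(A)=n_H(J_2)$.
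\end{lemma}

\begin{proof}
The quasi-trees of $G$ are the sets $Q=E_1\sd T$, where $T$ is a spanning tree of $H$. We have
\[
|Q\setminus A|=|J_1\setminus T|+|(T\cap E_2)\setminus J_2|\ge n_H(J_1).
\]
Equality holds when $T\subseteq E_1$ contains a maximal forest of $J_1$. The computation of $\kappa^\star$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kru}]
We begin with the upper bound. Let $q$ be the number of bases of $M^+$. By Tutte's expansion, the term of $Q$ in Proposition~\ref{prop:kru} is a sum with one product for each basis of $M_Q$. Distinct bases of $M_Q$ extend to distinct bases of $M^+$ containing $Q$. So $Q$ needs at most $q$ products, and only one if it is a basis of $M^+$. In particular, $N$ products suffice if $q=1$ or $q=N$. As $N\le\lfloor N^2/4\rfloor+1$, we may assume that $q<N$.

Let $T$ be the tree such that $E\in[T]_M$. Then $C(T)=E\setminus T$, and $[T]_M$ is the union of the packets of the quasi-trees containing $T$. Let $N'$ be the number of these quasi-trees. We claim that the part of \eqref{eq:Pdef} indexed by $[T]_M$ is a sum of $N'$ products.

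By Lemma~\ref{lem:bridges}, an element of $I(T)$ lies in every quasi-tree. Removing it from a set raises $\kappa$ and $d$ by one and leaves $\kappa^\star$ unchanged. By \eqref{eq:genera}, it leaves $\gamma$ and $\gamma^\star$ unchanged too. So the sum over $[T]_M$ is $(1+X)^{|I(T)|}$ times the sum over the sets $A\supseteq T$.

Let $D'$ be the delta-matroid on $E\setminus T$ whose quasi-trees are the sets $Q\setminus T$ with $T\subseteq Q\in\cQ$. For $A\supseteq T$, each of the minima $\kappa(A)$, $\kappa^\star(A)$ and $d(A)$ is attained at a quasi-tree containing $T$:
\begin{itemize}
\item for $\kappa$, take $T$ itself;
\item for $\kappa^\star$, extend $T$ to a maximal independent subset of $A$ in $M^+$, and then to a basis;
\item for $d$, apply the first item of Lemma~\ref{lem:basic} in $D^\star$ to $E\setminus A\subseteq E\setminus T$.
\end{itemize}
Moreover $r(E)$ and $r^+$ both drop by $|T|$ from $D$ to $D'$. By \eqref{eq:genera}, the sum over the sets $A\supseteq T$ is therefore $P(D';X,Y,a,b)$. The empty set is a quasi-tree of $D'$, so the dual of $D'$ has a single quasi-tree of maximum size. By the case $q=1$ and duality, $P(D')$ is a sum of $N'$ products. This proves the claim.

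We may thus count one product for each quasi-tree containing $T$, one for each other basis of $M^+$, and at most $q$ for each remaining quasi-tree. Since $q<N$, the tree $T$ is not a basis of $M^+$. The total is at most
\[
1+q+(N-q-1)q=q(N-q)+1\le\lfloor N^2/4\rfloor+1 .
\]

For the lower bound, let $H$ consist of two vertices joined by $N$ parallel edges. Split these into $E_1$ and $E_2$, of sizes $p_1=\lfloor N/2\rfloor$ and $p_2=\lceil N/2\rceil$. The ribbon graph $G=H^{E_1}$ is orientable. It has $N$ quasi-trees, of sizes $p_1-1$ and $p_1+1$, so its Euler genus is $2$.

We compute the constant term of $P(G)$. By Lemma~\ref{lem:plane}, $\kappa(A)=\kappa^\star(A)=0$ if and only if $|J_1|\le1$ and $|J_2|\le1$. In that case \eqref{eq:genera} gives $\gamma(A)+\gamma^\star(A)=2-2d(A)$. Here $d(A)=1$ if $|J_1|=|J_2|$, and $d(A)=0$ otherwise. So the constant term is $p_1p_2+1=\lfloor N^2/4\rfloor+1$. It is the leading coefficient of $P(G)$ for the opposite of a lexicographic order, and Lemma~\ref{lem:leading} applies.
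\end{proof}

\subsection{Arbitrary coefficients}

The preceding lower bound uses the positivity of products. One might still hope for an analogue of \eqref{eq:main} with negative coefficients or more complicated factors. This is also impossible. Let $P(G;\beta)$ be the sum \eqref{eq:Pdef} in which the term of $A$ is multiplied by $\beta^A$.

\begin{prop}
For each $m\ge1$, there is an orientable ribbon graph $G$ with $2m\cdot8^m$ quasi-trees and with the following property. If
\[
P(G;\beta)=\sum_{i=1}^p\ \prod_{e\in E}(u_{i,e}+v_{i,e}\beta_e),
\]
where the $u_{i,e}$ and $v_{i,e}$ lie in a field containing $\mathbb Q(X,Y,a,b)$ and the $\beta_e$ are indeterminates over that field, then $p\ge9^m$.
\end{prop}

\begin{proof}
Let $H$ be the plane graph obtained from $K_{2,m}$ by replacing each edge with four parallel edges. Its edge-set is the union of four copies $E_1',E_1'',E_2',E_2''$ of $E(K_{2,m})$. Let $E_i=E_i'\cup E_i''$ and $G=H^{E_1}$. The number of quasi-trees of $G$ is the number of spanning trees of $H$, namely $4^{m+1}\cdot m2^{m-1}=2m\cdot8^m$.

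Arrange the coefficients of the monomials $\beta^A$ in a matrix, with rows indexed by $A\cap(E_1'\cup E_2')$ and columns by $A\cap(E_1''\cup E_2'')$. The assumed identity shows that this matrix has rank at most $p$. Its entries are polynomials, so setting $a=b=1$ does not increase its rank. By Lemma~\ref{lem:plane}, after permuting rows and columns, it becomes the Kronecker product $\Lambda(X)\otimes\Lambda(Y)$, where
\[
\Lambda(X)_{S,S'}=X^{|S|+|S'|-\rho(S\cup S')},\qquad S,S'\subseteq E(K_{2,m}),
\]
and $\rho$ is the rank function of $K_{2,m}$.

The graph $K_{2,m}$ consists of $m$ paths of length two with the same ends. Keep only the $3^m$ sets which contain at most one edge of each path. Each of them is a forest, and adding any other edge to it increases its rank. So for two of them, $\rho(S\cup S')\ge(|S|+|S'|)/2$, with equality exactly when $S=S'$. Multiply row $S$ by $X^{-|S|/2}$ and column $S'$ by $X^{-|S'|/2}$. The resulting submatrix tends to the identity as $X\to+\infty$. Hence $\Lambda(X)$ has rank at least $3^m$, and $p\ge9^m$.
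\end{proof}

\appendix
\section{Examples}

We number the edges, use the order $1<2<\cdots$ for all trees, and write sets as words.

\subsection{A non-orientable ribbon graph}

Let $G$ have two vertices joined by edges $1$ and $2$, which form a non-orientable cycle. Add an orientable loop $3$ at one vertex, with cyclic order $1,3,2,3$. With the single order $1<2<3$, the graph $G_Q$ of $Q=123$ is a cycle of length two, and $t$ is not constant on the packet of $Q$. The adapted orders give the following table.
\[
\begin{array}{|c|c|c||c|c|c||c|}
\hline
Q&T_Q&\text{adapted list}&\cB(Q)&\cI(Q)&\cE(Q)&\text{term}\\
\hline
1&1&2,1,3&1&\emptyset&3&x(1+y)\\
2&2&2,1,3&\emptyset&\emptyset&3&1+y\\
12&2&2,1,3&\emptyset&\emptyset&\emptyset&yzw\\
123&2&2,1,3&\emptyset&\emptyset&\emptyset&y^2z^2w\\
\hline
\end{array}
\]
The terms add up to $(x+1)(1+y)+yzw+y^2z^2w$, which is the sum \eqref{eq:Rdef} over the eight subsets.

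\subsection{A ribbon graph on the torus}

Let $G$ be orientable, with two vertices joined by edges $1$ and $2$. Add a loop at each vertex, with cyclic orders $1,3,2,3$ and $1,4,2,4$.
\[
\begin{array}{|c|c|c||c|c|c||c|}
\hline
Q&T_Q&\text{adapted list}&\cB(Q)&\cI(Q)&\cE(Q)&\text{term}\\
\hline
1&1&2,1,4,3&1&\emptyset&34&x(1+y)^2\\
2&2&2,4,3,1&\emptyset&\emptyset&1&1+y\\
123&2&2,4,3,1&\emptyset&1&\emptyset&y(1+yz^2)\\
124&2&2,4,3,1&\emptyset&1&3&y(1+yz^2)(1+y)\\
\hline
\end{array}
\]
The terms add up to $R(G)=(x+1)(1+y)^2+y+2y^2z^2+y^3z^2$. Proposition~\ref{prop:kru} gives
\[
P(G)=(1+X)(2+b^2+Y)+(1+b^2)+(1+a^2)+(1+a^2)(1+Y).
\]
The constant term is $5$. So $P(G)$ needs five products, although $G$ has only four quasi-trees.

\end{document}
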